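\documentclass{amsart}

\usepackage{amsmath,amssymb}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cl}{cl}
\newcommand{\dd}{\mathfrak d}
\newcommand{\LL}{\mathfrak L}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{proposition}{Proposition}

\title[Kegel's problem for modular Lie algebras]{Rota--Baxter operators and Kegel's problem\\ for modular Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Let $L$ be a Lie algebra over a field $\Bbbk$. A linear map $\mathcal R:L\to L$ is a Rota--Baxter operator of weight $\lambda$ if
\begin{equation}\label{eq:RB}
[\mathcal Rx,\mathcal Ry]=\mathcal R[x,y]_{\mathcal R},\qquad
[x,y]_{\mathcal R}=[\mathcal Rx,y]+[x,\mathcal Ry]+\lambda[x,y].
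\end{equation}
The bracket $[\cdot,\cdot]_{\mathcal R}$ defines a second Lie algebra $L_{\mathcal R}$, and both $\mathcal R$ and $\mathcal R+\lambda$ are homomorphisms $L_{\mathcal R}\to L$. For $\lambda\ne0$ the algebra $L$ is the sum of their images. Conversely, a decomposition of $L$ into a direct sum of two subalgebras gives an operator of nonzero weight \cite{STS}.

The PBW theorem of Gubarev and Kolesnikov \cite{GK} describes the universal Rota--Baxter envelope of a Lie algebra. This envelope is very large, since \eqref{eq:RB} alone imposes no identity on the bracket of $L$. One wants to know which identities of $L$ are forced by those of $L_{\mathcal R}$, or by those of two subalgebras whose sum is $L$. By It\^o's argument \cite{Ito}, a sum of two abelian subalgebras is metabelian. In 1963 Kegel \cite{Kegel} asked whether a sum of two nilpotent subalgebras is solvable.

In finite dimension the answer is known. It is positive in characteristic zero \cite{Goto}. The modular case was taken up by Kostrikin \cite{Kos} and settled positively by Panyukov \cite{Pan} for $p>2$ and by Zusmanovich \cite{Zus91} for $p>5$. Petravchuk \cite{Pet88} found a counterexample for $p=2$. The published results in infinite dimension that we know of require finiteness conditions or very small nilpotency classes, see \cite{Burde,Pet95}. Zusmanovich \cite[Section~2, Question~4]{Zus16} proposed as a first step to decide whether such a sum satisfies any identity at all. For products of nilpotent groups, it was recently shown that the derived length is not bounded in terms of the classes \cite{Exact}.

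We solve Kegel's problem for modular Lie algebras of arbitrary dimension. Over a field of characteristic $p>2$, a sum of two nilpotent subalgebras is solvable, and its derived length is bounded in terms of $p$ and the two classes (Theorem~\ref{thm:main}). We also answer Zusmanovich's question: over every field, including those of characteristic~2, such a sum satisfies a nontrivial identity (Theorem~\ref{thm:PI}). Both results apply to Rota--Baxter and post-Lie algebras.

The proof rests on a substitute for root decomposition in infinite dimension. A hypothetical counterexample is replaced by one that carries two finite gradings, up to multiplication by an ideal of scalars. We show that the two grading derivations generate a finite-dimensional algebra, and apply Panyukov's theorem to it. We also use the Bahturin--Zaicev theorem on graded algebras \cite{BZ} and basic facts on the extended centroid \cite{EMO,Mar}. Factorizers are borrowed from the theory of products of groups \cite{AFG}. The idea of treating operators on the variables of a polynomial as scalars goes back to Razmyslov \cite{Raz}.

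\section{Dinilpotent Lie algebras}

Call a Lie algebra \emph{dinilpotent} if it is given with a decomposition $L=A+B$, not necessarily direct, into nilpotent subalgebras. Homomorphic images, scalar extensions and ultrapowers of $L$ are dinilpotent. So is every subalgebra $M\supseteq B$, since $M=(M\cap A)+B$. Fix $d$ such that $(\ad A)^dA=(\ad B)^dB=0$. The lower central series of $A$ is denoted by $A=A_{(1)}\supseteq A_{(2)}\supseteq\cdots$.

Let $\mathcal M(L)$ be the unital associative algebra generated by $\ad L$. In $\mathcal M(L)$ and its quotients we write $x$ for $\ad x$, and $\bar A$, $\bar B$ for the unital subalgebras generated by $A$, $B$. By the PBW theorem,
\[
\mathcal M(L)=\bar A\bar B=\bar B\bar A.
\]
The action of $u\in U(L)$ on $x\in L$ is written $u\cdot x$, and $U_m$ is the standard filtration of an enveloping algebra. A subspace $\Theta$ of a module is \emph{$\mathfrak h$-nil} if $\mathfrak h^n\Theta=0$ for some $n$. If the whole module is $\mathfrak h$-nil, we say that $\mathfrak h$ acts nilpotently.

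\begin{lemma}\label{lem:collect}
Let $\mathfrak g$ be a nilpotent Lie algebra and $\Theta$ a subspace of a $\mathfrak g$-module $V$.

{\rm(a)} If $\Theta$ is $\mathfrak h$-nil for a subalgebra $\mathfrak h$, then so is $U_m(\mathfrak g)\Theta$ for every $m$.

{\rm(b)} Let $\mathfrak w$ be an ideal such that $[\mathfrak g,\mathfrak w]$ acts nilpotently on $V$, and let $W_1,\dots,W_r$ be subspaces of $\mathfrak w$. Suppose that some product of the $W_i$, with repetitions allowed, annihilates $\Theta$. Then for large $N$ so does every product of elements of $\mathfrak g$ that has at least $N$ factors taken from each $W_i$.
\end{lemma}

\begin{proof}
Part (a) follows from the Leibniz rule. For (b), mark $N$ factors from each $W_i$. Move marked factors to the right so that the product ends with one known to annihilate $\Theta$. Each transposition creates a shorter term in which a marked factor is absorbed into a commutator from $[\mathfrak g,\mathfrak w]$. Treat the shorter terms in the same way.

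A nonzero commutator contains boundedly many of the original factors. A product with sufficiently many factors from the ideal $[\mathfrak g,\mathfrak w]$ acts as zero. Hence only boundedly many marked factors are absorbed in any nonzero term, and for large $N$ the process can be completed.
\end{proof}

\begin{proposition}\label{prop:nil}
If $B$ acts nilpotently on a dinilpotent algebra $L$, then $L$ is solvable.
\end{proposition}

\begin{proof}
We consider subalgebras containing $B$. Write $M\le_t M'$ if there is a finite chain from $M$ to $M'$ in which each term $M_{i-1}$ is an ideal of the next one and $M_i=M_{i-1}+(M_i\cap A_{(t)})$. We prove the following by descending induction on $s\ge1$:
\begin{itemize}
\item[$(\mathrm P_s)$] if $K\le_1M$, $V\subseteq A_{(s)}$ and $[K,V]\subseteq M$, then $M\le_sM'$ for some $M'\supseteq V$.
\end{itemize}
This is trivial when $A_{(s)}=0$. Assume it holds for all indices greater than $s$, and let $K,M,V$ be as in $(\mathrm P_s)$.

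First, if $K\le_tK'\le_1M$, then $[K',V]\subseteq M'$ for some $M'$ with $M\le_{s+t}M'$. It suffices to treat one step of the chain, so let $K$ be an ideal of $K'=K+V'$, where $V'\subseteq A_{(t)}$. Then
\[
[K,[V',V]]\subseteq[K,V]+[V',M]\subseteq M,
\]
and $(\mathrm P_{s+t})$ applies to $[V',V]$.

Use this observation for $K\le_1M$, then for the resulting pair $M\le_{s+1}M^1$, and so on. We obtain
\[
M=M^0\le_{s+1}M^1\le_{2s+1}M^2\le_{3s+1}\cdots,\qquad [M^i,V]\subseteq M^{i+1}.
\]
Since $A$ is nilpotent, $M^{i+1}=M^i$ for some $i$. Then $V$ normalizes $M^i$, and adding to $M^i$ the subalgebra generated by $V$ proves $(\mathrm P_s)$.

Now put $V_i=\{a\in A\mid(\ad B)^ia\subseteq B\}$. Then $[B,V_i]\subseteq B+V_{i-1}$, and $V_n=A$ for large $n$. Applying $(\mathrm P_1)$ with $K=B$ to $V_1,\dots,V_n$ gives $B\le_1L$. All factors of this chain are sections of $A$, so $L$ is solvable.
\end{proof}

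\section{Weights in the multiplication algebra}

Let $L$ be dinilpotent and $R$ a quotient of $\mathcal M(L)$. Denote by $T_n(R)$ the space of multilinear maps $L^n\to R$, with $T_0(R)=R$. It carries commuting representations of $B$ indexed by the \emph{positions} $0,1,\dots,n,\infty$:
\[
b_{[0]}f=bf,\quad b_{[\infty]}f=-fb,\quad
(b_{[i]}f)(x_1,\dots,x_n)=-f(x_1,\dots,[b,x_i],\dots,x_n).
\]
For a set $S$ of positions put $b_S=\sum_{i\in S}b_{[i]}$ and $B_S=\{b_S\mid b\in B\}$.

\begin{lemma}\label{lem:delta}
From each partition of $\Omega=\{0,1,\dots,d,\infty\}$ into two nonempty parts choose one part. List the chosen parts in any order as $S_1,\dots,S_r$. Then there are $n_1,\dots,n_r$ such that $f=x_1\cdots x_d$ satisfies
\[
B_{S_r}^{n_r}\cdots B_{S_1}^{n_1}f=0.
\]
\end{lemma}

\begin{proof}
We work in the module $T_d(\End L)$ over $\mathfrak g=B^{\oplus(d+2)}$. Choose a linear map $\beta:L\to B$ with $x-\beta x\in A$ for all $x$. Then
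\[
(x_1-\beta x_1)\cdots(x_d-\beta x_d)(1-\beta)=0.
\]
Thus $f$ is a signed sum of terms indexed by the nonempty sets $S\subseteq\{1,\dots,d,\infty\}$ of positions in which $\beta$ occurs. On such a term, $b_{\Omega\setminus S}$ acts by replacing $\beta$ with $(\ad b)\beta$ in one position of $S$ at a time. So the term is $B_{\Omega\setminus S}$-nil. Hence $f=g_1+\dots+g_r$, where $g_j$ is nil for $B_{S_j}$ or for $B_{\Omega\setminus S_j}$.

Suppose that $\Theta=B_{S_{j-1}}^{n_{j-1}}\cdots B_{S_1}^{n_1}f$ lies in $\sum_{i\ge j}U_m(\mathfrak g)g_i$, and put $S=S_j$. We claim that $B_S^n\Theta\subseteq\sum_{i>j}U_{m+n}(\mathfrak g)g_i$ for large $n$. If $g_j$ is $B_S$-nil, this follows from Lemma~\ref{lem:collect}(a). Otherwise note that $b_S=b_\Omega-b_{\Omega\setminus S}$ commutes with $B_{\Omega\setminus S}$, whence
\[
B_S^n\Theta\subseteq\sum_i B_{\Omega\setminus S}^{n-i}B_\Omega^i\Theta.
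\]
Since $B_\Omega f=0$, the space $\Theta$ is $B_\Omega$-nil. So $i$ is bounded independently of $n$, and Lemma~\ref{lem:collect}(a) applies again. Induction on $j$ completes the proof.
\end{proof}

Fix an ideal $W$ of $B$ such that $[B,W]$ acts nilpotently on $L$. Let $\lambda_0,\lambda_1,\dots$ be a basis of a vector space over the prime field. For $\ell=\sum_{i\le n}\ell_i\lambda_i$ and $t\in W$ put $t_\ell=\sum\ell_it_{[i]}$ and $W_\ell=\{t_\ell\mid t\in W\}$.

We say that $\Theta\subseteq T_n(R)$ is \emph{supported} on a finite set $\Sigma$ if some product of the spaces $W_\ell$, $\ell\in\Sigma$, annihilates it. By Lemma~\ref{lem:collect}(b), so does every product of elements of $B^{\oplus(n+1)}$ with enough factors from each $W_\ell$. This has three consequences.
\begin{itemize}
\item[(S1)] The $B^{\oplus(n+1)}$-module generated by $\Theta$ is also supported on $\Sigma$.
\item[(S2)] A sum of two spaces supported on $\Sigma$ and $\Sigma'$ is supported on $\Sigma\cup\Sigma'$.
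\item[(S3)] Let $\Theta$ be supported both on $\Sigma$ and on $\Sigma'$. Choose a linear combination of $\ell$ and $\ell'$ for each $(\ell,\ell')\in\Sigma\times\Sigma'$. Then $\Theta$ is supported on the set of chosen vectors.
\end{itemize}
For (S3), take many factors for each pair and expand them in terms of $W_\ell$ and $W_{\ell'}$. In each resulting product, either every $\ell\in\Sigma$ or every $\ell'\in\Sigma'$ occurs many times.

A \emph{left block} is a subspace $E\subseteq T_{n-1}(R)$, $n\ge1$, invariant under $B$ in all positions, such that $Ex_n$ is supported on a set of vectors $\lambda_n+\gamma$ with $\gamma$ in the span of $\lambda_0,\dots,\lambda_{n-1}$.

A \emph{right block} is a subspace $F\subseteq R$ with $AF\subseteq F$ for which there is an integer $m$ with the following property. Given $u\in U(A)$ and $f\in F$, there are $u_j\in U_m(A)$ and $f_j\in F$ such that
\begin{equation}\label{eq:right}
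(u\cdot x)f=\sum_j(u_j\cdot x)f_j\quad\text{for all }x\in L.
\end{equation}

\begin{lemma}\label{lem:blocks}
There are subspaces $E_n\subseteq T_n(\mathcal M(L))$ and $F_n\subseteq\mathcal M(L)$, $0\le n\le d$, such that $E_d=0$, $F_d=0$, and the following holds in every quotient $R$.

If $n\ge1$ and $E_n$ vanishes in $R$, then $E_{n-1}$ is a left block. If $E_0$ vanishes, then a power of $B$ is zero in $R$, and $\bar B$ is a left block. The same is true for the spaces $F_n$, the algebra $A$ and right blocks.
\end{lemma}

\begin{proof}
In Lemma~\ref{lem:delta} choose the parts not containing $\infty$, and order them by increasing largest element. Let $\Pi_n$ be the subproduct taken over all $S\subseteq\{0,\dots,n\}$. Put $\Theta_n=\Pi_n(x_1\cdots x_n)$, and let $E_n$ be the $B^{\oplus(n+1)}$-module generated by $\Theta_n$. Then $E_d=0$.

Right multiplication by $b$ commutes with the actions in positions $0,\dots,n$. On $x_1\cdots x_n$ it coincides with $b_{\{0,\dots,n\}}$, and this operator normalizes every factor of $\Pi_n$. Hence $E_nb\subseteq E_n$. If $E_n$ vanishes, then $\Theta_{n-1}x_n$ is annihilated by a product of spaces $B_S\supseteq W_S$ with $n\in S$. By (S1), $E_{n-1}$ is a left block. If $E_0$ vanishes, then $B^s=0$ in $R$ for some $s$, so $B_{[1]}^{2s}$ annihilates $\bar Bx_1$.

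For $A$ use the mirror construction: choose the parts not containing $0$, and add the variables from right to left. This gives spaces $\Theta'_n\subseteq E'_n$. Let $F_n$ be the span of the values of $E'_n$. As above, $AF_n\subseteq F_n$. If $F_n$ vanishes, then $x\Theta'_{n-1}$ is annihilated by a product of, say, $m+1$ spaces $A_S$, where every $S$ contains the position of $x$. Expanding this product and applying $A$ in the other positions, we obtain \eqref{eq:right} for $f\in F_{n-1}$ and all monomials $u$ of length $m+1$. Longer monomials are handled by induction. The case $n=0$ is as before.
\end{proof}

Let $E\subseteq T_{n-1}(R)$ be a left block annihilated by $[B,W]$ in each of the positions $0,\dots,n-1$, and let $F$ be a right block. The symmetric algebra $C$ of $W^{\oplus n}$ acts on $E$. A vector $\gamma$ in the span of $\lambda_0,\dots,\lambda_{n-1}$ defines a linear map $\gamma:W\to C$ by $\gamma(t)=t_\gamma$. The set
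\begin{equation}\label{eq:I}
I=\Big\{\sum c_i\otimes x_i\ \Big|\ \sum(c_ie)\,r\,x_i\,r'f=0\text{ for all }e\in E,\ r,r'\in R,\ f\in F\Big\}
\end{equation}
is an ideal of the Lie $C$-algebra $C\otimes L$.

Given a finite set $\Gamma$ of linear maps $W\to C$ and an integer $N$, consider products of operators $\ad t-\gamma(t)$ with $t\in W$, $\gamma\in\Gamma$. Call such a product \emph{long} if it has at least $N$ factors for each $\gamma\in\Gamma$.

\begin{proposition}\label{prop:weights}
There are a finite set $\Gamma\ni0$ and an integer $N$ such that every long product maps $C\otimes L$ into $I$.
\end{proposition}

\begin{proof}
Write $\lambda_x$ for the basis vector corresponding to the position of a variable $x$. We first show that for each $s$ the space $Ey_1\cdots y_sx$ is supported on finitely many vectors $\lambda_x+\gamma$, with $\gamma$ in the span of $\lambda_0,\dots,\lambda_{n-1}$. For $s=0$ this is the definition of a left block. For $s>0$, the space is supported on vectors $\lambda_{y_s}+\gamma'$ by induction. It is also contained in
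\[
Ey_1\cdots y_{s-1}xy_s+Ey_1\cdots y_{s-1}[y_s,x],
\]
which is supported on vectors $\lambda_x+\gamma$ and $\lambda_x+\lambda_{y_s}+\gamma$. Property (S3) eliminates $\lambda_{y_s}$.

Take $m$ from the definition of $F$. Let $\Gamma$ consist of $0$ and all $\gamma$ obtained for $s\le m$. Let $V$ be the $B$-submodule of $C\otimes L$ generated by the images of long products. Applying $\ad t-\gamma(t)$ to the argument $x$ amounts to applying $-t_{\lambda_x+\gamma}$ to the multilinear map. So, by Lemma~\ref{lem:collect}(b), for large $N$ every $\sum c_i\otimes x_i\in V$ satisfies
\begin{equation}\label{eq:short}
\sum(c_ie)\,y_1\cdots y_s\,x_i=0,\qquad e\in E,\ y_j\in L,\ s\le m.
\end{equation}

It remains to pass from short words to arbitrary $r,r'$ in \eqref{eq:I}. Write $r'\in\bar B\bar A$ and move the factors from $B$ to the left of $x_i$. Since $V$ is $B$-invariant, this reduces the problem to $r'\in\bar A$. Next write $r\in\bar B\bar A$ and absorb $\bar B$ into $E$. This reduces it to $r\in\bar A$. Finally, move $r$ to the right of $x_i$ and absorb $\bar A$ into $F$. We are left with sums $\sum(c_ie)(u\cdot x_i)f$, where $u\in U(A)$. By \eqref{eq:right} we may assume that $u\in U_m(A)$. Then the sum vanishes by \eqref{eq:short}.
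\end{proof}

Let $R$ be a prime algebra with extended centroid $K_0$. We use Martindale's lemma \cite{Mar}: if $\sum a_irb_i=0$ for all $r\in R$, then $\sum a_i\otimes b_i=0$ in $RK_0\otimes_{K_0}RK_0$.

\begin{corollary}\label{cor:algebraic}
Let $\operatorname{char}\Bbbk=p>0$, and let $R$ be a prime quotient of $\mathcal M(L)$. Then $\ad b$ is algebraic over $K_0$ on the $K_0$-span of the image of $L$, for every $b\in A\cup B$.
\end{corollary}

\begin{proof}
By symmetry let $b\in B$. If $q\ge d$ is a power of $p$, then $t=(\ad b)^q$ is a derivation annihilating $B$. The algebra $L\rtimes\Bbbk t=A+(B+\Bbbk t)$ is dinilpotent, and $R$ is a quotient of its multiplication algebra. Take $W=\Bbbk t$.

Lemma~\ref{lem:blocks} provides nonzero blocks $E$ and $F$. By Proposition~\ref{prop:weights} and primeness, there is a monic polynomial $\sum c_iT^i\in C[T]$ such that $\sum(c_ie)\,r\,t^i(x)=0$ for all $e\in E$, $r\in R$, $x\in L$. Evaluate this at arguments where $e$ is nonzero and use Martindale's lemma. A $K_0$-linear functional sending that value of $e$ to $1$ turns the result into a monic relation for $t$ that does not depend on $x$.
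\end{proof}

\section{Graded models and identities}

In this section \emph{small} has one of two fixed meanings: ``solvable'' or ``satisfying a nontrivial identity over $\Bbbk$''. In either case smallness is witnessed by one multilinear identity, and it is preserved by subalgebras, quotients and extensions.

Let $C$ be a commutative $\Bbbk$-algebra with an ideal $\dd$. Call a $C$-module \emph{torsion-free} if $\dd x=0$ implies $x=0$. Let $L$ be a dinilpotent $C$-algebra. A \emph{weight system} for $B_{(j)}$ consists of
\begin{itemize}
\item a $C$-module $W$ with a $C$-linear map $W\to B$ whose image contains $B_{(j)}$;
\item a finite set $\Gamma\ni0$ of $C$-linear maps $W\to C$ and an integer $N$, such that all long products vanish on $L$.
\end{itemize}
The system is \emph{separated} if $\varepsilon(W)\supseteq\dd$ for every nonzero map $\varepsilon=\gamma_1+\gamma_2-\gamma_3$ with $\gamma_1,\gamma_2,\gamma_3\in\Gamma$.

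\begin{proposition}\label{prop:model}
Suppose there is a dinilpotent algebra that is not small and on which $A_{(i+1)}$ and $B_{(j+1)}$ act nilpotently, where $i,j\ge1$. Then, for some $C$ and $\dd$, there is such an algebra over $C$ which is torsion-free and has separated weight systems for $A_{(i)}$ and $B_{(j)}$.
\end{proposition}

\begin{proof}
Call an ideal $J$ of $\mathcal M(L)$ \emph{large} if the image of $L$ in $\mathcal M(L)/J$ is small. The zero ideal is not large. A product of large ideals is large, because $[x,y]\in JJ'$ for $x,y\in J\cap J'$.

Put $W=B_{(j)}$. Consider the finitely many spaces $F_n$ and $([B,W]^{\oplus(n+1)})^sE_n$, $s\ge0$. Choose a quotient $R$ by a non-large ideal in which as many of them as possible vanish. The values of each remaining space generate, together with the kernel, a large ideal. By Proposition~\ref{prop:nil}, $E_0$ and $F_0$ do not vanish.

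Take the least $n$ for which $E_n$ vanishes, and let $E$ be the last nonzero space of the form $([B,W]^{\oplus n})^sE_{n-1}$. Let $F$ be the space preceding the first $F_{n'}$ that vanishes. These are blocks to which Proposition~\ref{prop:weights} applies. Suppose that an identity $g$ witnesses the smallness of $(C\otimes L)/I$. Then $ERg(L)RF=0$, so a product of three large ideals vanishes in $R$. This is impossible.

Hence the quotient of $C\otimes L$ by the ideal generated by the images of long products is not small. It has a weight system with module $C\otimes W$. Repeat the construction for $A_{(i)}$. The new ideal is a module over both rings of scalars. Thus we obtain an algebra with both weight systems over their tensor product. Denote the algebra and the ring again by $L$ and $C$.

Suppose that $L/\varepsilon(W)L$ is not small for some nonzero $\varepsilon=\gamma_1+\gamma_2-\gamma_3$ from either system. Then we replace $C$ by $C/\varepsilon(W)$. After finitely many steps all these quotients are small. Let $\dd$ be the intersection of the ideals $\varepsilon(W)$ for the remaining nonzero $\varepsilon$; if there are none, put $\dd=C$. Both systems are separated. Since $[\mathfrak aL,\mathfrak bL]\subseteq\mathfrak{ab}L$ for ideals $\mathfrak a,\mathfrak b$ of $C$, every $L/\dd^nL$ is small. Consequently
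\begin{equation}\label{eq:nontorsion}
\dd^ng(L)\ne0
\end{equation}
for every $n$ and every multilinear identity $g$ that implies smallness.

Pass to a nonprincipal ultrapower of all these data over $\mathbb N$. Let $\tau$ be the ideal of elements annihilated by some power of $\dd$. If $x\notin\tau$, then by countable saturation there is $u\in\dd$ with $ux\notin\tau$. So $L/\tau$ is torsion-free. By \eqref{eq:nontorsion} and saturation, every such $g$ has a value outside $\tau$. So $L/\tau$ is not small. The nilpotency conditions and the separated weight systems are preserved.
\end{proof}

Let $\mathcal P$ be a family of $C$-linear operators on a module $V$. For $\chi:\mathcal P\to C$, let $V(\chi)$ consist of those $x$ which, for some $n$, are annihilated by all products of $n$ operators $t-\chi(t)$, $t\in\mathcal P$. The least such $n$ is the \emph{index} of $x$.

\begin{lemma}\label{lem:direct}
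Let $V$ be torsion-free. Suppose that for all $i\ne j$ the ideal generated by the values of $\chi_i-\chi_j$ contains a power of $\dd$. Then the sum $V(\chi_1)+\dots+V(\chi_r)$ is direct.
\end{lemma}

\begin{proof}
Each operator $t-\chi_j(t)$ preserves $V(\chi_i)$ and does not increase the index. Suppose $x_1+\dots+x_r=0$ with $x_i\in V(\chi_i)$ and $x_1\ne0$. After applying some operators $t-\chi_1(t)$, we may assume that $x_1$ has index~1. Now apply sufficiently many operators $t-\chi_j(t)$ for each $j\ne1$. They annihilate $x_2,\dots,x_r$ and multiply $x_1$ by values of the maps $\chi_1-\chi_j$. So a power of $\dd$ annihilates $x_1$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:grading}
Let $L$ be torsion-free, with a separated weight system for $B_{(j)}$. Then $G=\bigoplus_{\gamma\in\Gamma}L(\gamma)$ is a graded subalgebra, $B\subseteq L(0)$, and $\dd^mL\subseteq G$ for some $m$. All elements of $L(\gamma)$ have index at most $N$.
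\end{lemma}

\begin{proof}
The sum is direct by Lemma~\ref{lem:direct}. For each pair $\gamma\ne\gamma'$ take $2N$ scalars of the form
\[
(\gamma-\gamma')(t)=(\ad t-\gamma'(t))-(\ad t-\gamma(t)),
\]
and expand the product of all of them. In every resulting term, all weights except at most one occur at least $N$ times. Such a term maps $L$ into the elements of index at most $N$ in some $L(\gamma)$. This gives $\dd^mL\subseteq G$. Directness and torsion-freeness then give the bound on the index.

The Leibniz rule gives $[L(\gamma),L(\gamma')]\subseteq L(\gamma+\gamma')$. If $\gamma+\gamma'\notin\Gamma$, then $L(\gamma+\gamma')$ meets $G$ trivially by Lemma~\ref{lem:direct}, so it is zero. Finally, $B\subseteq L(0)$ because $B$ is nilpotent.
\end{proof}

\begin{theorem}[Bahturin--Zaicev, \cite{BZ}]\label{thm:BZ}
Let a Lie algebra over an arbitrary field be graded by a finite abelian group. If its neutral component satisfies a nontrivial identity, then so does the whole algebra.\qed
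\end{theorem}

\begin{theorem}\label{thm:PI}
Over an arbitrary field, a Lie algebra that is a sum of two nilpotent subalgebras satisfies a nontrivial identity. In particular, it contains no free subalgebra of rank two.
\end{theorem}

\begin{proof}
Use induction on $j$ such that $B_{(j+1)}$ acts nilpotently on $L$. The case $j=0$ is Proposition~\ref{prop:nil}. If there is a counterexample with $j\ge1$, take one as in Proposition~\ref{prop:model}. The algebra $L(0)$ of Lemma~\ref{lem:grading} is dinilpotent, and $B_{(j)}$ acts nilpotently on it. By induction it satisfies an identity.

The group generated by $\Gamma$ has a finite quotient into which $\Gamma$ injects. By Theorem~\ref{thm:BZ}, $G$ satisfies a nontrivial multilinear identity. Since $\dd^mL\subseteq G$ and $L$ is torsion-free, this identity holds in $L$, a contradiction.
\end{proof}

\section{Subalgebras generated by two semisimple elements}

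In this section the ground field is algebraically closed of characteristic $p>2$.

\begin{theorem}[Panyukov, \cite{Pan}; see also \cite{Zus91} for $p>5$]\label{thm:Pan}
A finite-dimensional dinilpotent Lie algebra of characteristic $p>2$ is solvable.\qed
\end{theorem}

Let $X=A+B$ be dinilpotent, let $z,w\in X$, and let $H$ be the subalgebra generated by $z$ and $w$. Put $H'=[H,H]$. We call $X$ \emph{admissible} if
\begin{itemize}
\item $[z,A]=[w,B]=0$;
\item $\ad z$ and $\ad w$ are diagonalizable, with finitely many eigenvalues;
\item $H$ is an ideal, and $X=H+A=H+B$.
\end{itemize}
Quotients and scalar extensions of admissible algebras are admissible. Our aim is to show that $H$ is always finite-dimensional and $H'$ is nilpotent.

\begin{lemma}\label{lem:locfin}
If $X$ is admissible and the algebras $\bar A,\bar B\subseteq\mathcal M(X)$ are locally finite-dimensional, then $\dim H<\infty$.
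\end{lemma}

\begin{proof}
Let $S\subseteq\mathcal M(X)$ be the unital subalgebra generated by $z,w$. Every $h\in H$ can be written as $h=h_z+h_w$ with $h_z\in Sz$, $h_w\in Sw$. It can also be written as $h=a_h+b_h$ with $a_h\in A$, $b_h\in B$. For any such choices the operator
\[
\rho=h_z-a_h=b_h-h_w
\]
acts on $A$ as $-\ad a_h$ and on $B$ as $\ad b_h$. So a product of $d$ operators of this kind is zero. Therefore every nonzero quotient $R$ of $\mathcal M(X)$ contains an element $e\ne0$ with $\rho e=0$ for all $\rho$.

Let $a\in A$ and $h\in H$. Choose $g\in H$ with $g-a\in B$. Then $[a,w]=[g,w]$ and $ae=g_ze$. For $h'=[a,h]$ we may take $h'_z=[a,h_z]-h_wg_z$. Hence
\[
a_{h'}e=ah_ze-h_zae-h_wae=aa_he-hae.
\]
Thus $HAe\subseteq\bar AAe$. Since $H$ is an ideal and $X=H+A$, it follows that $\bar AAe$ is a left ideal of $R$. The same holds for $\bar BBe$. If both are zero, then $\Bbbk e$ is a left ideal.

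In all cases $R$ has a nonzero left ideal $Te$, where $T$ is a locally finite subalgebra. Given $t_1,\dots,t_n\in T$, write $et_ie=t_i'e$ with $t_i'\in T$. The algebra generated by the $t_ie$ lies in $T_0e$, where $T_0$ is generated by the $t_i$ and $t_i'$. So $Te$ is locally finite. The ideal $TeR$ is locally finite too, since
\[
(v_1r_1)(v_2r_2)\cdots(v_sr_s)=v_1(r_1v_2)\cdots(r_{s-1}v_s)r_s
\]
and $r_iv_j\in Te$ for $v_j\in Te$, $r_i\in R$.

Thus every nonzero quotient of $\mathcal M(X)$ has a nonzero locally finite ideal. Local finiteness of associative algebras is preserved by extensions and directed unions. Hence $\mathcal M(X)$ is locally finite, so $S$ and $H$ are finite-dimensional.
\end{proof}

\begin{lemma}\label{lem:roots}
Let $X$ be admissible, with $\dim H<\infty$ and $H'$ nilpotent. Let $q\ge d+\dim H$ be a power of $p$.

{\rm(a)} There is $h=a+b\in H'$, $a\in A$, $b\in B$, with two properties. First, a sum of two nonzero eigenvalues of $\ad a$ on $H$ is neither zero nor an eigenvalue. Second, $z$ commutes with the component $w_0$ of $w$ in the generalized kernel of $\ad a$.

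{\rm(b)} If $[z,w]\ne0$, then there are $x\ne0$ and $c\in A$ such that $x-c\in B$ and $(\ad c)^q$ is an idempotent operator on $X$ fixing $x$.
\end{lemma}

\begin{proof}
Consider the factorizer $Y=(H'+A)\cap(H'+B)$, and put $A_1=Y\cap A$, $B_1=Y\cap B$. Then
\[
Y=A_1+B_1=A_1+H'=B_1+H'.
\]
Since $[A,w]\subseteq[H,w]$, we have $[A,H]\subseteq H'$. So $X=A+H$ has a finite root decomposition $X=\bigoplus X_\gamma$ with respect to $A_1$, and $X_\gamma\subseteq H'$ for $\gamma\ne0$. The roots are functions on $A_1$, possibly nonlinear; we count $0$ as a root.

For $a\in A_1$ the operator $(\ad a)^q$ acts on $X_\gamma$ as the scalar $\gamma(a)^q$. Hence the functions $\gamma^q$ are polynomial. Choose $a\in A_1$ at which no nonzero function $\gamma_1+\gamma_2-\gamma_3$ formed from roots vanishes. Choose $b\in B_1$ with $h=a+b\in H'$.

We work in the graded algebra $\mathcal M(Y)$. In it, $H'$ generates a nilpotent graded ideal $\mathfrak r$. The derivation $s=(-\ad b)^q$ commutes with $B_1$ and is congruent to $(\ad a)^q$ modulo $\mathfrak r$. Let $s_\gamma$ be its homogeneous components. For $\gamma\ne0$, the derivation $s_\gamma$ is a multiple of its $q$-fold commutator with a suitable element of $A_1$. So $s_\gamma=\ad x_\gamma$ for some $x_\gamma\in X_\gamma$.

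We claim that $s_\gamma\ne0$ for every nonzero root $\gamma$. Under commutation, $s$ generates the $Y$-module $U(A_1)\cdot s$. The elements $y$ with $\ad y\in U(A_1)\cdot s$ form an ideal of $Y$ containing $s(Y)$. The element $a$ acts nilpotently on the quotient, so this ideal contains $X_\gamma$. The claim follows.

For a nonzero root $\gamma$, choose $c_\gamma\in A_1$ with $x_\gamma-c_\gamma\in B_1$. Then $x_\gamma-c_\gamma$ commutes with $s$, which means that
\begin{equation}\label{eq:lax}
[\ad c_\gamma,s_\delta]=[s_\gamma,s_{\delta-\gamma}]\quad\text{for all }\delta.
\end{equation}
For $\delta=\gamma$ this says that $\ad c_\gamma+s_0$ annihilates $x_\gamma$. Since $s_0\equiv(\ad a)^q$ modulo $\mathfrak r$, we get
\[
\gamma(c_\gamma)=-\gamma(a)^q\ne0.
\]
Equation \eqref{eq:lax} also gives the following rule:
\begin{equation}\label{eq:rule}
\text{if $\delta$ is a root and $\delta(c_\gamma)\ne0$, then $\delta-\gamma$ is a root different from $\gamma$.}
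\end{equation}

Applying \eqref{eq:rule} to $\delta=2\gamma,\dots,(p-1)\gamma$ in turn, we see that none of these is a root. In particular, $-\gamma$ is not a root. Suppose that $\gamma$, $\delta$ and $\varepsilon=\gamma+\delta$ are nonzero roots. Since $-\delta$ and $-\gamma$ are not roots, \eqref{eq:rule} gives $\gamma(c_\varepsilon)=\delta(c_\varepsilon)=0$. This contradicts $\varepsilon(c_\varepsilon)\ne0$. By the choice of $a$, the first property in (a) follows.

As $\ad w$ is diagonalizable, there is $y\in[w,H]$ with $[y,w]=[z,w]$. Choose $a'\in A_1$ with $y-a'\in B_1$. The operator $\ad(z-a')$ preserves the root spaces and annihilates $w$, so it annihilates $w_0$. Since $[z,a']=0$, we obtain $(\ad z)^qw_0=(\ad a')^qw_0=0$. Hence $[z,w_0]=0$.

If $[z,w]\ne0$, there is therefore a nonzero root $\gamma$. By \eqref{eq:rule} and the above, $\delta(c_\gamma)=0$ for all roots $\delta\ne\gamma$. Dividing $x_\gamma$ and $c_\gamma$ by $\gamma(c_\gamma)$ gives (b).
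\end{proof}

\begin{lemma}\label{lem:trace}
Let $X$ be admissible, and let $R$ be a prime quotient of $\mathcal M(X)$ whose center is the ground field. Suppose that the image of $H$ in $R$ is finite-dimensional and that of $H'$ is a nilpotent Lie algebra. Then $z$ and $w$ commute in $R$.
\end{lemma}

\begin{proof}
Suppose not. Apply Lemma~\ref{lem:roots}(b) to the image $\tilde X$ of $X$ in $R$, obtaining $x$ and $c$. The image $V\ne0$ of the idempotent derivation $(\ad c)^q$ is an abelian ideal of $\tilde X$, because $2\ne0,1$. In $R$ put
\[
z'=c^q,\qquad w'=(c-x)^q,\qquad e=-(\ad c)^{q-1}x\in V.
\]
In the expansion of $(\ad c-\ad x)^q$ on $\tilde X$, terms with two factors $\ad x$ vanish. The remaining terms add up to $(\ad c)^q+\ad e$. Since $\tilde X$ generates $R$, it follows that $w'=z'+e+\kappa$ for a scalar $\kappa$. Likewise $z'^p-z'$ and $e^p$ are scalars. Also $[z',w']=[z',e]=e$.

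Lift $c$ to $A$ and $c-x$ to $B$, and let $\hat z,\hat w\in\mathcal M(X)$ be the $q$th powers of the lifts. They are derivations annihilating $A$ and $B$, respectively. The derivation $[\hat z,\hat w]$ is the $q$-fold commutator of an inner derivation with $\hat w$. So it is inner, say $[\hat z,\hat w]=a+b$. The operator
\[
\rho=\hat w\hat z+a=\hat z\hat w-b
\]
acts on $A$ as $\ad a$ and on $B$ as $-\ad b$. Hence it is nilpotent.

In $R$, the element $v=a+z'=w'-\kappa-b$ commutes with $z'$ and $w'$. Its two expressions show that $v^q$ commutes with $A$ and with $B$. Thus $v-\nu$ is nilpotent for some scalar $\nu$. Subtracting $v-\nu$ from $\rho$, we find that
\[
\rho'=g(z')+ez',\qquad g(T)=T^2+(\kappa-1)T+\nu,
\]
is nilpotent.

Suppose $e^p\ne0$. Take $0\ne u\in R$ with $z'u=\mu u$. The span of $u,eu,\dots,e^{p-1}u$ is a $p$-dimensional module for $z'$ and $e$. The trace of $\rho'^{(p-1)/2}$ on it is
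\[
\sum_{i\in\mathbb F_p}g(\mu+i)^{(p-1)/2}=-1,
\]
because the summand is a monic polynomial of degree $p-1$ in $i$. This contradicts nilpotency.

So $e^p=0$, and $e$ generates a nilpotent ideal in the algebra generated by $z'$ and $e$. Then $g(z')$ is nilpotent, so left multiplication by the semisimple element $z'$ has at most two eigenvalues. Elements of $V$ raise eigenvalues by $1$. As $p>2$, we get $VV=0$ in $R$. Thus the Lie ideal $V$ generates a nonzero nilpotent ideal of $R$, contrary to primeness.
\end{proof}

\begin{proposition}\label{prop:H}
If $X$ is admissible, then $\dim H<\infty$ and $H'$ is nilpotent.
\end{proposition}

\begin{proof}
First assume that $\dim H<\infty$. We prove that $H'$ is nilpotent by induction on $\dim H$. By Theorem~\ref{thm:Pan}, the image of $X$ in $\End H$ is solvable, so $H$ is solvable. A minimal ideal $V$ of $X$ contained in $H$ is therefore abelian. By induction, $H'$ is nilpotent modulo $V$. By Burnside's theorem, $\End V$ is a quotient of $\mathcal M(X)$, and $V$ maps to zero in it. Lemma~\ref{lem:trace} gives $[H',V]=0$. So $H'$ is nilpotent.

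In the general case, let $R$ be any prime quotient of $\mathcal M(X)$. Let $K_0$ be its extended centroid and $K$ an algebraic closure of $K_0$. The algebra $R_K=RK_0\otimes_{K_0}K$ is prime with center $K$ \cite{EMO}, and it is a quotient of $\mathcal M(X\otimes K)$.

Let $\tilde X$ be the image of $X\otimes K$ in $R_K$. By Corollary~\ref{cor:algebraic}, the elements of $A$ and $B$ act algebraically on $\tilde X$. Finitely generated subalgebras of $A$ and $B$ are finite-dimensional, so by the PBW theorem $\tilde X$ satisfies the hypotheses of Lemma~\ref{lem:locfin}. Hence the image of $H\otimes K$ is finite-dimensional. Its derived algebra is nilpotent by the first paragraph. By Lemma~\ref{lem:trace}, $z$ and $w$ commute in $R$.

Thus $\ad H'$ lies in the prime radical of $\mathcal M(X)$, which is locally nilpotent. The Lie algebra $H'$ is generated by the elements $(\ad z)^i(\ad w)^j[z,w]$, and these span a finite-dimensional space. So $H'$ is nilpotent and finite-dimensional.
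\end{proof}

\section{Solvability in odd characteristic}

Let $\Bbbk$ still be algebraically closed of characteristic $p>2$, and fix a commutative $\Bbbk$-algebra $C$ with an ideal $\dd$. Call a submodule $V$ of a torsion-free module \emph{closed} if $\dd x\subseteq V$ implies $x\in V$. Write $\cl V$ for the least closed submodule containing $V$.

One obtains $\cl V$ by transfinitely adjoining elements $x$ for which $\dd x$ is already present. It follows that every nonzero submodule of $\cl V$ meets $V$ nontrivially. In a torsion-free Lie $C$-algebra we also have $[\cl V,\cl V']\subseteq\cl[V,V']$.

\begin{proposition}\label{prop:transport}
Let $\LL$ be a torsion-free Lie $C$-algebra with nilpotent $C$-subalgebras $\mathfrak A$ and $\mathfrak B$. Suppose that for every $x\in\LL$ there is $n$ with $\dd^nx\subseteq\mathfrak A+\mathfrak B$. Let $z$ and $w$ be central elements of $\mathfrak A$ and $\mathfrak B$ such that $\ad z$ and $\ad w$ are diagonalizable over $\Bbbk$ with finitely many eigenvalues. If $I_z$ and $I_w$ are the closed ideals generated by $z$ and $w$, then $[I_z,I_w]$ is abelian.
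\end{proposition}

\begin{proof}
Let $H$ be the $\Bbbk$-subalgebra generated by $z$ and $w$. If $h\in H$ and $uh=a+b$ with $u\in C$, $a\in\mathfrak A$, $b\in\mathfrak B$, then $[a,z]=0$ and $[a,w]=u[h,w]$. By torsion-freeness, the rule
\[
D_hz=0,\qquad D_hw=[h,w]
\]
therefore defines a derivation of $H$, and $\ad a=uD_h$ on $H$. Put
\[
\{h,h'\}=D_hh'-D_{h'}h-[h,h'].
\]
For a free Lie algebra $H$ this is the Ihara bracket. Evaluation on $z$ and $w$ shows that $[D_h,D_{h'}]=D_{\{h,h'\}}$. If $u'h'=a'+b'$, then
\[
uu'\{h,h'\}=[a,a']-[b,b'].
\]
Hence $\{\cdot,\cdot\}$ satisfies all multilinear identities common to $\mathfrak A$ and $\mathfrak B$. So it defines a nilpotent Lie algebra $A=\{\hat h\mid h\in H\}$, in which $\hat h$ acts on $H$ as $D_h$.

The semidirect product $X=H\rtimes A$ is the sum of $A$ and the isomorphic subalgebra $B=\{\hat h-h\mid h\in H\}$, and it is admissible. By Proposition~\ref{prop:H}, Lemma~\ref{lem:roots}(a) applies. Fix the element $h\in H'$ given there. Write $w=\sum w_\kappa$ according to the generalized eigenspaces of $D_h$.

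Let $\mathcal P$ be the set of pairs $(a,u)\in\mathfrak A\times C$ with $uh-a\in\mathfrak B$. Such a pair acts on $\LL$ as $\ad a$. Identify $\kappa\in\Bbbk$ with the function $(a,u)\mapsto\kappa u$. Lemma~\ref{lem:direct} applies to these functions. We have
\[
\mathfrak A\subseteq\LL(0),\qquad w_\kappa\in\LL(\kappa),\qquad[\LL(\kappa),\LL(\kappa')]\subseteq\LL(\kappa+\kappa').
\]
So the $C$-modules $J_\kappa=U(\mathfrak A)\cdot w_\kappa$ satisfy $J_\kappa\subseteq\LL(\kappa)$.

Since $[\mathfrak B,w]=0$, induction on $m$ shows that $[\LL,U_m(\mathfrak A)\cdot w]\subseteq\cl(U(\mathfrak A)\cdot w)$. Also $w_\kappa\in H'\subseteq I_w$ for $\kappa\ne0$. Therefore
\[
I_w=\cl(U(\mathfrak A)\cdot w)=\cl\sum_\kappa J_\kappa.
\]
Put $J=\cl\sum_{\kappa\ne0}J_\kappa$. For nonzero eigenvalues $\kappa,\kappa'$ the space $\LL(\kappa+\kappa')$ meets $I_w$ trivially, by the choice of $h$ and Lemma~\ref{lem:direct}. So $[J_\kappa,J_{\kappa'}]=0$, and $J$ is abelian.

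We show that $J$ is an ideal. The module $V=I_w/J$ is torsion-free and is the closure of the image of $J_0$. Hence $V(\kappa)=0$ for $\kappa\ne0$. This gives $[J_0,J_\kappa]\subseteq J$, so $[I_w,J]\subseteq J$.

For $(a,u)\in\mathcal P$, the element $a$ is congruent modulo $I_w$ to an element of $\mathfrak B$. So a product of $d$ operators from $\mathcal P$ maps $\mathfrak A+\mathfrak B$, and hence $\LL$, into $I_w$. Let $x\in\LL$ and $y\in J_\kappa$ with $\kappa\ne0$. The Leibniz rule now shows that $[x,y]+J\in V(\kappa)=0$. Thus $J$ is an ideal.

Finally, $[z,w_0]=0$ implies $[z,J_0]=0$, so $[z,I_w]\subseteq J$. The elements $x$ with $[x,I_w]\subseteq J$ form a closed ideal. Hence $[I_z,I_w]\subseteq J$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $L=A+B$ be a Lie algebra of arbitrary dimension over a field of characteristic $p>2$, where $A$ and $B$ are nilpotent subalgebras. Then $L$ is solvable. Its derived length is bounded in terms of $p$ and the nilpotency classes of $A$ and $B$.
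\end{theorem}

\begin{proof}
We may assume that $\Bbbk$ is algebraically closed. Suppose there is a nonsolvable dinilpotent algebra. Choose one on which $A_{(i+1)}$ and $B_{(j+1)}$ act nilpotently, with $i+j$ least possible. By Proposition~\ref{prop:nil}, $i,j\ge1$. By Proposition~\ref{prop:model}, we may assume that $L$ is a torsion-free $C$-algebra with separated weight systems for $A_{(i)}$ and $B_{(j)}$.

Consider the algebra of partially defined operators
\[
Q=\varinjlim_n\Hom_C(\dd^nL,L),
\]
with composition as product. The restriction maps are injective, so $Q$ is a torsion-free associative $C$-algebra containing $\ad L$.

Let $W,\Gamma,N$ be the weight system for $A_{(i)}$. By Lemma~\ref{lem:grading}, the projections $\pi_\gamma$ onto the spaces $L(\gamma)$ are orthogonal idempotents of $Q$. They have sum $1$ and commute with $\ad A$. Choose an additive embedding $\chi$ of the finite group generated by $\Gamma$ into $\Bbbk$, and put
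\[
z=\sum_\gamma\chi(\gamma)\pi_\gamma.
\]
Define $w\in Q$ in the same way from the system for $B_{(j)}$. Both $z$ and $w$ are derivations on some $\dd^nL$. The subalgebras $\mathfrak A=\ad A+Cz$ and $\mathfrak B=\ad B+Cw$ are nilpotent.

We claim that $\dd^n[\mathfrak A,\mathfrak B]\subseteq\ad L$ for some $n$. If $D$ is a derivation on $\dd^nL$, then $\dd^n[D,\ad L]\subseteq\ad L$. So only $[z,w]$ needs attention. It is a linear combination of the elements
\[
w_\gamma=\sum_\delta\pi_{\delta+\gamma}w\pi_\delta,\qquad0\ne\gamma\in\Gamma-\Gamma.
\]
Each $w_\gamma$ is a linear combination of iterated commutators of $z$ with $w$, so it is a derivation on some $\dd^nL$. Any product of $2N$ operators $[\ad t,\,\cdot\,]-\gamma(t)$, $t\in W$, annihilates $w_\gamma$. Expanding such products gives $\dd^n\gamma(W)^{2N}w_\gamma\subseteq\ad L$. As $\gamma(W)\supseteq\dd$, the claim follows.

Consequently
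\[
\LL=\{x\in Q\mid\dd^nx\subseteq\mathfrak A+\mathfrak B\text{ for some }n\}
\]
is a Lie algebra, and it satisfies the hypotheses of Proposition~\ref{prop:transport}. So $I_z\cap I_w$ is solvable.

The ideal $I_z$ contains $\ad L(\gamma)$ for every $\gamma\ne0$. It is closed, so by Lemma~\ref{lem:grading} the algebra $A_{(i)}$ acts nilpotently on $\ad L/(\ad L\cap I_z)$. This quotient is solvable by the minimality of $i+j$. Likewise $\ad L/(\ad L\cap I_w)$ is solvable. Hence $\ad L$ and $L$ are solvable, a contradiction.

For the bound, regard all algebras as algebras over $\mathbb F_p$. If the derived lengths were unbounded for fixed classes, a direct product of such algebras would be dinilpotent and nonsolvable.
\end{proof}

\begin{corollary}
Let $\mathcal R$ be a Rota--Baxter operator of nonzero weight on a Lie algebra $L$, and suppose that $L_{\mathcal R}$ is nilpotent. Then $L$ satisfies a nontrivial identity. In characteristic $p>2$ it is solvable.
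\end{corollary}

\begin{proof}
The images of $\mathcal R$ and $\mathcal R+\lambda$ are nilpotent subalgebras with sum $L$.
\end{proof}

A post-Lie algebra consists of Lie algebras $\mathfrak g$ and $\mathfrak n$ on the same space, together with an action of $\mathfrak g$ on $\mathfrak n$ by derivations such that $[x,y]_{\mathfrak g}=x\cdot y-y\cdot x+[x,y]_{\mathfrak n}$. For finite dimension and characteristic zero, the solvability statement below appears in \cite{BDV}.

\begin{corollary}
Suppose that $\mathfrak g$ is nilpotent in a post-Lie algebra. Then $\mathfrak n$ satisfies a nontrivial identity. In characteristic $p>2$ it is solvable.
\end{corollary}

\begin{proof}
The algebra $\mathfrak n\rtimes\mathfrak g$ is the sum of the subalgebras $\{(0,x)\}$ and $\{(x,x)\}$, both isomorphic to $\mathfrak g$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} fails for $p=2$ by Petravchuk's example \cite{Pet88}. One may take for $L$ the symmetric $3\times3$ matrices of trace zero, for $A$ the diagonal ones, and for $B$ those with zero row sums. Then $A$ is abelian, $B$ has class two, and $[L,L]$ is simple. Thus $2$ is the only positive characteristic in which Kegel's question has a negative answer.
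\end{remark}

\begin{remark}
The proof gives no explicit bound for the derived length. It uses $p$th powers, and solvability in characteristic zero is not treated here.
\end{remark}

\end{document}
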